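\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Planar systems with gradient constraints]{Gradient continuity for planar systems with gradient constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider vector-valued minimizers of $\int G(|Du|)-f\cdot u$ in two dimensions. We prove that they are continuously differentiable under a lower bound on the ellipticity ratio, with no upper bound, so that $G$ may have corners or take the value $+\infty$. In particular, solutions of the vectorial elastic-plastic torsion problem, with constraint $|Du|\le1$, are of class $C^1$ whenever the boundary datum satisfies the constraint strictly. An example shows that strictness cannot be dropped.
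\end{abstract}

\keywords{gradient constraint; elliptic system; Uhlenbeck structure; gradient continuity.}
\subjclass[2020]{35J47, 35B65, 49J40, 49N60}

\maketitle

\section{Introduction}

We are concerned with the interior regularity of minimizers of
\begin{equation}\label{eq:I}
I(v):=\int_\Omega \big(G(|Dv|)-f\cdot v\big)\dx ,\qquad v\in u_0+W^{1,2}_0(\Omega;\R^N),
\end{equation}
where $\Omega\subset\R^2$ is a bounded open set, $N\ge1$, and $|\cdot|$ is the Euclidean norm on $\R^{N\times2}$. The integrand is $G(t)=\int_0^tg(s)\,\mathrm ds$, where $g:(0,\infty)\to(0,\infty]$ is finite near $0$ and satisfies
\begin{gather}
t\mapsto t^{-\nu}g(t)\ \text{ is nondecreasing for some }\nu\in(0,1], \tag{G1}\label{G1}\\
\inf_{t\ge1}\,g(t)/t>0. \tag{G2}\label{G2}
\end{gather}
For smooth $g$, condition \eqref{G1} is the lower ellipticity bound $tG''\ge\nu G'$. Nothing is required from above, and $g$ may jump or be infinite. The main example is $g(t)=t^{p-1}$ for $t\le1$ and $g(t)=\infty$ for $t>1$, which gives the problem
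\begin{equation}\label{eq:torsion}
\min\Big\{\int_\Omega\Big(\frac1p|Dv|^p-f\cdot v\Big)\dx\ :\ v\in u_0+W^{1,2}_0(\Omega;\R^N),\ |Dv|\le1\ \text{a.e.}\Big\}.
\end{equation}

For $N=1$ and $p=2$, \eqref{eq:torsion} is the elastic-plastic torsion problem. Brezis and Stampacchia \cite{BS} proved Sobolev estimates for the second derivatives of its solution, and Caffarelli and Rivi\`ere \cite{CR} obtained $C^{1,1}$ regularity. For other scalar problems with gradient constraints we refer to \cite{Evans,Jensen,CS} and to the survey \cite{FS}. In the plane, De Silva and Savin \cite{DS} showed that a one-sided ellipticity bound suffices for the $C^1$ regularity of scalar Lipschitz minimizers; see also \cite{LL}. These results rely on the comparison principle, applied to the solution or to its derivatives, and this tool is lost when $N\ge2$.

Much less is known about the vectorial problem. Existence and approximation by penalization are treated in \cite{AF}. Safdari \cite{Safdari} proved $C^{1,1}$ regularity for a class of operator norm constraints, with constant load and zero boundary values. In that situation the minimizer is a scalar function times a fixed vector. The one earlier paper on vectorial regularity recorded in \cite{Safdari} is by Rozhkovskaya \cite{Rozh}; we know it only through that reference. To our knowledge, it has remained open whether solutions of \eqref{eq:torsion} with general data have a continuous gradient when $N\ge2$, even for $p=2$.

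In the absence of constraints, Uhlenbeck \cite{Uhlenbeck} proved that the radial structure of the integrand yields H\"older continuous gradients in every dimension. Her theorem was extended by Tolksdorf \cite{Tolksdorf} and by Diening, Stroffolini and Verde \cite{DSV}. Lipschitz estimates for fast growing integrands can be found in \cite{Marcellini,BM}. The closest work to ours is the recent paper of Ok \cite{Ok}, which concerns the case $f=0$ in any dimension. It proves $C^{1,\alpha}$ regularity under the two-sided bound $\nu\le tG''/G'\le L$, with no continuity assumption on $G''$. Under \eqref{G1} and a doubling condition on $G$, it proves Lipschitz regularity. The upper bound $L$ is exactly what fails at a corner of $G$, and on the constraint in \eqref{eq:torsion}.

In this paper we show that in the plane the upper bound is not needed for gradient continuity. To explain the difficulty, write the equation formally as $-\dv(\mu Du)=f$, where $\mu$ includes the Lagrange multiplier and is a priori only a measure. Since
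\[
Du\,\nabla\mu=-f-\mu\Delta u ,
\]
the full gradient of $\mu$ is controlled by $D^2u$ only where $Du$ has rank two. We therefore separate a nondegenerate and a degenerate regime according to the rank of $Du$, rather than its size. Both regimes are studied on the set where $Du$ is far from its values on the boundary of a small disc.

In the nondegenerate regime, an isoperimetric argument shows that a matrix of rank two can be attained on this set only at a definite cost in energy. This is a variant of the classical lower area bound for minimal surfaces and pseudoholomorphic curves \cite{Gromov}. When the energy is small, we are left with $Du\approx\lambda\,\ba\otimes\bb$. Here the main new step is a pair of pointwise Jacobian inequalities (Lemma~\ref{lem:pointwise}). The first shows that the direction $\ba\in\R^N$ carries only a small part of the energy. The second then replaces the scalar maximum principle. A De Giorgi iteration combines the two regimes into a maximum principle for $Du$ on discs of small energy, and continuity follows by choosing a good circle, as in the Courant--Lebesgue lemma.

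Section~\ref{sec:prelim} collects notation and auxiliary facts, and Section~\ref{sec:cacc} contains weighted Caccioppoli estimates. The two regimes and the iteration are treated in Section~\ref{sec:decay}. The proofs of the results stated below are completed in Section~\ref{sec:proof}.

\subsection{Main result}
On the data we assume that
\begin{equation}\tag{D}\label{D}
f\in L^m(\Omega;\R^N)\ \text{ for some } m>2,\qquad
\int_\Omega G(\gamma|Du_0|)\dx<\infty\ \text{ for some }\gamma>1,
\end{equation}
with $u_0\in W^{1,2}(\Omega;\R^N)$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be bounded and open, and assume \eqref{G1}, \eqref{G2} and \eqref{D}. Then \eqref{eq:I} has a unique minimizer $u$, and $u\in C^1(\Omega;\R^N)$.
\end{theorem}

The choice of $g$ made before \eqref{eq:torsion} gives at once the following consequence.

\begin{corollary}\label{cor:torsion}
Let $1<p<\infty$, $f\in L^m(\Omega;\R^N)$ with $m>2$, and $\|Du_0\|_{L^\infty(\Omega)}<1$. Then the solution of \eqref{eq:torsion} belongs to $C^1(\Omega;\R^N)$.
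\end{corollary}

For Lipschitz minimizers, condition \eqref{G2} plays no role.

\begin{corollary}\label{cor:lip}
Let $g$ be finite and satisfy \eqref{G1}, and let $f\in L^m_{\rm loc}(\Omega;\R^N)$ with $m>2$. Then every locally Lipschitz local minimizer of $I$ is of class $C^1$.
\end{corollary}

In particular, the solutions shown to be locally Lipschitz in \cite[Theorem~1.4]{Ok} are of class $C^1$ in two dimensions.

\begin{remark}
Corollary~\ref{cor:torsion} is false if $\|Du_0\|_{L^\infty}=1$, and so $\gamma=1$ is not allowed in \eqref{D}. On the unit disc take, in polar coordinates,
\[
u_0=\frac{r}{\sqrt5}\,(\cos2\vartheta,\sin2\vartheta).
\]
Maps of this type appear in the study of optimal Lipschitz extensions \cite{SS}. One computes $|Du_0|=1$ and $\dv(|x|^3Du_0)=0$. Hence every $v$ admissible in \eqref{eq:torsion} satisfies
\[
\int|x|^3|Dv-Du_0|^2\dx=\int|x|^3\big(|Dv|^2-1\big)\dx\le0 .
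\]
Thus $u_0$ is the minimizer for every $p$ and $f$. Its boundary values are real analytic, but its gradient is discontinuous at the origin. The condition $m>2$ is also necessary, already for the Poisson equation. Our argument does not give H\"older continuity of $Du$, and it does not apply in higher dimensions.
\end{remark}

\section{Preliminaries and auxiliary results}\label{sec:prelim}

\subsection{Basic notation}
We write $B_r(x_0)$ for the open disc of radius $r$ and centre $x_0$, and $B_r=B_r(0)$. For $X,Y\in\R^2$ we set $X\times Y=X_1Y_2-X_2Y_1$, and $\curl X=\partial_1X_2-\partial_2X_1$ for vector fields. For $\R^N$-valued maps $\phi,\psi$, the symbol $\phi\cdot\nabla\psi$ denotes the field $(\phi\cdot\partial_1\psi,\phi\cdot\partial_2\psi)$, and
\[
\nabla\phi\times\nabla\psi:=\partial_1\phi\cdot\partial_2\psi-\partial_2\phi\cdot\partial_1\psi=\curl(\phi\cdot\nabla\psi).
\]
For $\xi\in\R^{N\times2}\setminus\{0\}$ we put
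\[
\hat\xi:=\xi/|\xi|,\qquad \Gamma(\xi):=\min\{|\hat\xi \bb|:\ \bb\in\R^2,\ |\bb|=1\}.
\]
Thus $\Gamma(\xi)=0$ exactly when $\xi$ has rank one, and $\Gamma$ is a $1$-Lipschitz function of $\hat\xi$.

\subsection{Some elementary lemmas}
The first lemma is standard; see \cite[Lemma~7.1]{Giusti}.

\begin{lemma}\label{lem:iter}
Let $Y_j\ge0$ satisfy $Y_{j+1}\le Kb^jY_j^{1+\alpha}$, with $K,\alpha>0$ and $b>1$. If $Y_0\le K^{-1/\alpha}b^{-1/\alpha^2}$, then $Y_j\to0$.
\end{lemma}

\begin{lemma}\label{lem:load}
Let $B$ be a disc of radius at most $1$, $m>2$ and $v\in W^{1,2}_0(B)$. Then
\[
\int_{\{v\ge1\}}|f|^2\dx\le C(m)\|f\|_{L^m(B)}^2\Big(\int_B|\nabla v|^2\dx\Big)^2 .
\]
\end{lemma}
\begin{proof}
The left-hand side is at most $\int_B|f|^2v^4\dx\le\|f\|_{L^m}^2\|v\|_{L^{4m/(m-2)}}^4$. We conclude by Sobolev's inequality.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $D\subset\R^2$ be a bounded open set with smooth boundary, and let $\phi,\psi\in C^\infty(\overline D;\R^N)$. Then
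\[
\Big|\int_D\nabla\phi\times\nabla\psi\dx\Big|\le\int_{\partial D}|\nabla\phi|\,\mathrm d\mathcal H^1\int_{\partial D}|\nabla\psi|\,\mathrm d\mathcal H^1 .
\]
\end{lemma}
\begin{proof}
By Stokes' theorem, the integral on the left is the sum of $\oint\phi\cdot\mathrm d\psi$ over the closed curves forming $\partial D$. On each curve we may subtract from $\phi$ its value at one point of that curve.
\end{proof}

\subsection{Approximation of the integrand}

\begin{lemma}\label{lem:approx}
Assume \eqref{G1} and \eqref{G2}. There exist a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ and functions $\mu_k\in C^\infty([0,\infty))$, constant near $0$, such that $g_k(t):=t\mu_k(t)$ and $G_k(t):=\int_0^tg_k$ have the following properties.
\begin{itemize}
\item[$(a)$] $tg_k'\ge\nu g_k$ and $\mu_k\ge\omega$. Moreover, $\mu_k$ and $g_k'$ lie between two positive constants depending on $k$.
\item[$(b)$] $G_k\le G+1/k$.
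\item[$(c)$] There are finite, nondecreasing, convex functions $\underline G_j$, increasing pointwise to $G$, such that $G_k\ge\underline G_j$ for $k\ge j$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\omega_0(t):=\min\{1,\inf_{\tau\ge t}g(\tau)/\tau\}$ is positive and nondecreasing. Let $\tilde g_k(t):=\min\{kt,g(t)\}$ for $t\ge1/k$, and let $\tilde g_k$ be linear on $[0,1/k]$ with $\tilde g_k(0)=0$. Then $\tilde g_k$ satisfies \eqref{G1} and $\omega_0(t)t\le\tilde g_k(t)\le kt$. Take a smooth probability density $\varrho_k$ supported in $(0,1/k)$, and set
\[
g_k(t):=\int\tilde g_k(te^{-s})\varrho_k(s)\,\mathrm ds .
\]
This function is smooth, is linear on $[0,1/k]$, and satisfies \eqref{G1}. Also
\[
\tilde g_k(te^{-1/k})\le g_k(t)\le\tilde g_k(t),\qquad tg_k'(t)\le kt\|\varrho_k'\|_{L^1}.
\]
This gives $(a)$ with $\omega(t)=\omega_0(t/e)/e$. Property $(b)$ holds because $\tilde g_k\le1$ on $[0,1/k]$ and $\tilde g_k\le g$ elsewhere.

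For $(c)$, write $t'=te^{-1/j}$. Let $\underline g_j(t):=\min\{jt',g(t')\}$ if $t'\ge1/j$, and $\underline g_j(t):=0$ otherwise. Then $\underline g_j$ is nondecreasing, $\underline g_j\le g_k$ for $k\ge j$, and $\underline g_j$ increases to $g$ almost everywhere. We take $\underline G_j(t)=\int_0^t\underline g_j$.
\end{proof}

\section{Caccioppoli type estimates}\label{sec:cacc}

In this section and the next we prove a priori estimates. Let $\mu\in C^\infty([0,\infty))$ be positive and constant near $0$. We now write $g(t)=t\mu(t)$, and assume that
\begin{equation}\label{eq:ell}
tg'(t)\ge\nu g(t),\qquad\text{that is,}\qquad t\mu'(t)\ge-(1-\nu)\mu(t).
\end{equation}
Then $g$ is an increasing bijection of $(0,\infty)$, and
\begin{equation}\label{eq:log}
|\log t_1-\log t_2|\le\nu^{-1}|\log g(t_1)-\log g(t_2)| .
\end{equation}
Let $u\in C^\infty(B_2;\R^N)$ solve
\begin{equation}\label{eq:system}
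-\dv\big(\mu(|Du|)Du\big)=f\quad\text{in }B_2,\qquad \int_{B_2}\mu(|Du|)|Du|^2\dx+\|f\|_{L^m(B_2)}\le\Lambda .
\end{equation}
We also adopt the normalization
\begin{equation}\label{eq:norm}
\mu\ge1\quad\text{on }[1/2,\infty).
\end{equation}
The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $N,m,\nu,\Lambda$. In particular they involve no upper bound on $\mu$ or $\mu'$.

We use the abbreviations
\[
\xi=Du,\qquad t=|\xi|,\qquad Q=\tfrac12t^2,\qquad\sigma=\mu\xi,\qquad H=|D^2u|/t\quad(\text{where }t>0),
\]
with $\mu$ and $g$ evaluated at $t$. Note that $|\sigma|=g$, $|\nabla\hat\xi|\le H$ and $|\nabla\log t|\le H$. The system reads
\begin{equation}\label{eq:gradmu}
\xi\nabla\mu=-f-\mu\Delta u .
\end{equation}
By \eqref{eq:ell},
\begin{equation}\label{eq:B}
\cB:=\sum_{j=1}^2\partial_j\xi:\partial_j\sigma=\mu|D^2u|^2+\nabla\mu\cdot\nabla Q\ge\nu\mu|D^2u|^2 ,
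\qquad |\nabla\mu\cdot\nabla Q|\le C\cB .
\end{equation}
Let $\xi_j,\sigma_j$ be the columns of $\xi,\sigma$, and set $V:=\mu(\nabla Q-\xi^T\Delta u)$. Then $|V|\le3\mu t|D^2u|$, and
\begin{equation}\label{eq:bochner}
\cB+f\cdot\Delta u=\dv V=\nabla\xi_2\times\nabla\sigma_1-\nabla\xi_1\times\nabla\sigma_2 .
\end{equation}
The first equality follows from the product rule and \eqref{eq:gradmu}. For the second, use $\partial_j\xi_i=\partial_i\xi_j$ to write the left-hand side as $\sum_{i,j}(\partial_i\xi_j\cdot\partial_j\sigma_i-\partial_j\xi_j\cdot\partial_i\sigma_i)$, where the terms with $i=j$ cancel. Identities of this kind are classical; see \cite{Uhlenbeck,CM}.

Since $\mu$ is bounded only in $L^1$, the weighted energy might concentrate at points. The second estimate below shows that the unweighted energy does not.

\begin{lemma}\label{lem:cacc}
There is $\beta=\beta(N,\nu)>0$ such that, for all $x_0\in B_1$ and $0<r\le1/4$,
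\begin{equation}\label{eq:cacc}
\int_{B_{3/2}\cap\{t>1\}}gH^2\dx\le C,\qquad
\int_{B_r(x_0)\cap\{t>1\}}H^2\dx\le C\Big(\log\frac1r\Big)^{-\beta}.
\end{equation}
\end{lemma}
\begin{proof}
Fix a smooth nondecreasing function $\zeta=\zeta(t)$ with $\zeta=0$ on $[0,1/2]$ and $\zeta=1$ on $[1,\infty)$. Put $z:=1+\mu t^2$. From \eqref{eq:gradmu} and \eqref{eq:ell}, where $t>0$ we have
\[
\nabla t\cdot V=\mu t|\nabla t|^2+\mu'|\xi\nabla t|^2+f\cdot\xi\nabla t\ge\nu\mu t|\nabla t|^2-t|f||\nabla t|\ge-\frac{t|f|^2}{4\nu\mu}.
\]
Hence $\zeta'\nabla t\cdot V\ge-C|f|^2$. Next, $\nabla z=2\mu\nabla Q+t^2\nabla\mu$ and
\[
\nabla\mu\cdot V=\mu\big(\nabla\mu\cdot\nabla Q+(f+\mu\Delta u)\cdot\Delta u\big).
\]
By \eqref{eq:B} and \eqref{eq:norm}, it follows that $|\nabla z\cdot V|\le Cz(\cB+|f|^2)$ on $\{t\ge1/2\}$.

Let $\eta$ be a Lipschitz function with compact support in $B_2$, and let $\varphi=\varphi(z)$ be Lipschitz with $0\le\varphi\le1$. We multiply \eqref{eq:bochner} by $\eta^2\zeta\varphi$ and integrate by parts. On $\{t\ge1/2\}$ we have
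\[
|f\cdot\Delta u|\le\tfrac14\cB+C|f|^2,\qquad 2|\eta||\nabla\eta||V|\le\tfrac14\eta^2\cB+Cz|\nabla\eta|^2 .
\]
Therefore, for some $C_0=C_0(N,\nu)\ge1$,
\begin{equation}\label{eq:weighted}
\int\eta^2\zeta\varphi\cB\dx\le C_0\int\Big(\eta^2|f|^2+\varphi z|\nabla\eta|^2+\eta^2\zeta z|\varphi'|(\cB+|f|^2)\Big)\dx .
\end{equation}
The choice $\varphi\equiv1$ gives $\int_{B_{3/2}}\zeta\cB\dx\le C$. This proves the first estimate, since $gH^2\le\cB/\nu$ on $\{t>1\}$.

For the second, set $\beta:=1/(2C_0)$, $L:=\log(1/r)>1$ and $\varphi(z):=(z^{-\beta}-L^{-\beta})_+$. Let $\eta$ be the logarithmic cut-off equal to $1$ in $B_r(x_0)$ and to $0$ outside $B_{\sqrt r}(x_0)$, so that $\int|\nabla\eta|^2\dx=4\pi/L$. On $\{z<L\}$ we have $C_0z|\varphi'|=\frac12z^{-\beta}$ and $\varphi z\le L^{1-\beta}$. Thus \eqref{eq:weighted} yields, after reabsorbing,
\[
\int_{\{z<L\}}\eta^2\zeta z^{-\beta}\cB\dx\le CL^{-\beta}\int_{B_{3/2}}\zeta\cB\dx+Cr^{1-2/m}+CL^{-\beta}\le CL^{-\beta}.
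\]
The same bound holds on $\{z\ge L\}$, where $z^{-\beta}\le L^{-\beta}$. Finally, on $\{t>1\}$ we have $z\le2\mu t^2$, and so $H^2\le2\mu|D^2u|^2/z\le Cz^{-\beta}\cB$.
\end{proof}

\section{Decay estimates on level sets of the gradient}\label{sec:decay}

Fix a disc $B=B_R(x_0)$ with $x_0\in B_1$ and $R\le1/4$, and a number $\delta\in(0,1/8]$. We consider functions $\Theta$ on $\R^{N\times2}$, with $\Theta(0)=-\infty$, of one of two types:
\begin{align}
\Theta(\xi)&=\min\big\{|\hat\xi-A|-\delta,\ \log|\xi|-\tau\big\},&&A\in\R^{N\times2},\ \tau\ge0;\tag{I}\label{typeI}\\
\Theta(\xi)&=2\delta-\big|\log|\xi|-\tau\big|,&&\tau\ge2\delta.\tag{II}\label{typeII}
\end{align}
The first type will control the direction of $Du$, and the second its length. In both cases $\Theta(\xi)\le\log|\xi|$ and
\begin{equation}\label{eq:lip}
|\Theta(\xi)-\Theta(\xi')|\le|\hat\xi-\hat\xi'|+\big|\log|\xi|-\log|\xi'|\big| .
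\end{equation}
For $s\ge0$ we define
\[
O_s:=\{x\in B:\Theta(Du(x))>s\},\qquad U(s):=\int_{O_s}H^2\dx,\qquad W(s):=\int_{O_s}gH^2\dx .
\]
We call $\Theta$ \emph{admissible} if $\Theta(Du)\le0$ on $\partial B$ and if, for type \eqref{typeII}, there is a matrix $A$ with $|\hat\xi-A|\le1/4$ in $O_0$. In the rest of this section $\Theta$ is admissible.

Since $t>1$ in $O_0$, we have $U\le W\le C$ by \eqref{eq:norm} and \eqref{eq:cacc}. The function $\Theta(Du)_+$ is Lipschitz, vanishes on $\partial B$, and has gradient bounded by $2H$ in $O_0$. Consequently $O_{s+h}\Subset O_s$ for $h>0$, and $U(s)=0$ only if $O_s$ is empty. Lemma~\ref{lem:load}, with $v=(\Theta(Du)-s)_+/h$, gives
\begin{equation}\label{eq:f}
\int_{O_{s+h}}|f|^2\dx\le Ch^{-4}U(s)^2 .
\end{equation}

\subsection{Nondegenerate regime: gradients of rank two}

\begin{lemma}\label{lem:nondeg}
There is $c_1>0$ with the following property. If $s\ge0$, $0<\kappa\le1$ and $U(s)<c_1\kappa^8$, then $\Gamma(Du)<\kappa$ in $O_{s+\kappa}$.
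\end{lemma}
\begin{proof}
Suppose that $\Gamma(Du(x_*))\ge\kappa$ at some $x_*\in O_{s+\kappa}$. We show that $U(s)\ge c\kappa^8$. Denote by $\xi_*,\sigma_*,t_*$ the values at $x_*$, and put $S:=|\sigma_*|\ge1$. For $0<r\le r_0:=\nu\kappa/8$ let
\[
D_r:=\{x\in B:|\sigma-\sigma_*|<rS\},\qquad y(r):=S^{-2}\int_{D_r}|\nabla\sigma|^2\dx .
\]

\emph{Step 1. Pointwise bounds.} In $D_{r_0}$ we have $|\hat\xi-\hat\xi_*|\le2r_0\le\kappa/4$ and, by \eqref{eq:log}, $|\log(t/t_*)|\le2r_0/\nu=\kappa/4$. Hence
\[
D_{r_0}\subset O_{s+\kappa/2}\Subset B,\qquad \Gamma(Du)\ge\kappa/2\ \text{ in }D_{r_0},
\]
and $t$ and $g$ are comparable to $t_*$ and $S$ in this set. From \eqref{eq:gradmu} we get $\frac\kappa2t|\nabla\mu|\le|f|+2gH$. From \eqref{eq:B} we get $\nu gH\le|\nabla\sigma|$. Since $|\nabla\sigma|\le gH+t|\nabla\mu|$, it follows that
\begin{equation}\label{eq:compare}
cH\le\frac{|\nabla\sigma|}{S}\le\frac C\kappa(H+|f|)\qquad\text{in }D_{r_0}.
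\end{equation}
Moreover, since $g\ge1$ there,
\[
\cB+f\cdot\Delta u\ge\nu tgH^2-2t|f|H\ge t_*S\big(cH^2-C|f|^2\big).
\]

\emph{Step 2. An isoperimetric estimate.} By Sard's theorem, for almost every $r<r_0$ the set $D_r$ has smooth boundary $\{|\sigma-\sigma_*|=rS\}\cap B$. Set $\ell(r):=S^{-1}\int_{\partial D_r}|\nabla\sigma|\,\mathrm d\mathcal H^1$. By \eqref{eq:compare} we have $|D^2u|\le Ct_*|\nabla\sigma|/S$. Thus \eqref{eq:bochner} and Lemma~\ref{lem:iso} give
\[
\int_{D_r}(\cB+f\cdot\Delta u)\dx\le Ct_*S\,\ell(r)^2 .
\]
Together with Step 1, this yields
\begin{equation}\label{eq:isoy}
y(r)\le C\kappa^{-2}\Big(\ell(r)^2+\int_{D_r}|f|^2\dx\Big)\qquad\text{for a.e. }r<r_0 .
\end{equation}

\emph{Step 3. Iteration.} Let $0<2h<r\le r_0$. The coarea formula gives $\int_0^r\ell\le y(r)$. So \eqref{eq:isoy} holds at some $r'\in(r-2h,r-h)$ with $\ell(r')\le2y(r)/h$. Lemma~\ref{lem:load}, with $v=(r-|\sigma-\sigma_*|/S)_+/h$, gives $\int_{D_{r-h}}|f|^2\dx\le Ch^{-4}y(r)^2$. Hence
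\[
y(r-2h)\le C\kappa^{-2}h^{-4}y(r)^2 .
\]
The numbers $Y_j:=y\big(\frac{r_0}2(1+2^{-j})\big)$ therefore satisfy $Y_{j+1}\le C\kappa^{-6}16^jY_j^2$.

If $Y_j\to0$, then $\sigma$ is locally constant in $D_{r_0/2}$. The nonempty set $\{\sigma=\sigma_*\}$ is then open and closed in $B$, which contradicts $D_{r_0}\Subset B$. By Lemma~\ref{lem:iter} we must have $y(r_0)\ge c\kappa^6$. On the other hand, \eqref{eq:compare} and \eqref{eq:f} give
\[
y(r_0)\le C\kappa^{-2}\big(U(s)+\kappa^{-4}U(s)^2\big).
\]
These two bounds imply $U(s)\ge c\kappa^8$.
\end{proof}

\subsection{Degenerate regime: gradients of almost rank one}

Consider an open set where $t>0$ and $\Gamma(Du)\le\kappa\le1/10$. The largest singular value $\lambda$ of $\xi$ is then simple, and the singular value decomposition reads
\[
\xi=\lambda\,\ba\otimes\bb+\bc\otimes\bb^\perp,\qquad\bb=(\cos\theta,\sin\theta),\quad\bb^\perp=(-\sin\theta,\cos\theta),
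\]
with $\ba,\bc\in\R^N$, $|\ba|=1$ and $\ba\cdot\bc=0$. Setting $P:=\ba\otimes\bb$ and $\rho:=\mu\lambda$, we have
\begin{equation}\label{eq:svd}
|\bc|\le\kappa t,\qquad(1-\kappa)t\le\lambda\le t,\qquad|P-\hat\xi|\le2\kappa .
\end{equation}
Locally, $\ba,\bb,\bc,\theta$ can be chosen smooth, and $(\ba,\bb,\bc)$ is unique up to a common sign. Therefore $P$, $\rho$, $|\nabla\ba|$, $\nabla\theta$ and $\bc\cdot\nabla\ba$ are defined globally.

\begin{lemma}\label{lem:pointwise}
Let $\cR:=\kappa gH^2+|f|H$. In the set just described, $|\nabla\ba|+|\nabla\theta|\le CH$ and
\begin{align}
\rho|\nabla\ba|^2&\le\curl(\mu\bc\cdot\nabla\ba)+C\cR,\label{eq:J1}\\
c\,gH^2&\le\nabla\theta\times\nabla\rho+C\rho|\nabla\ba|^2+C\cR.\label{eq:J2}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1. The system in the moving frame.} Put $\bb_1=\bb$, $\bb_2=\bb^\perp$ and $D_j=\bb_j\cdot\nabla$. We decompose
\[
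D^2u[\bb_i,\bb_j]=\alpha_{ij}\ba+w_{ij},\qquad w_{ij}\perp\ba,
\]
so that $\alpha_{ij}$ and $w_{ij}$ are symmetric in $i,j$. The superscript $\perp$ on a vector of $\R^N$ denotes its component orthogonal to $\ba$. Differentiating $\xi$, and using $\ba\cdot D_j\bc=-\bc\cdot D_j\ba$, we find
\begin{equation}\label{eq:frame}
\alpha_{1j}=D_j\lambda,\quad w_{1j}=\lambda D_j\ba-\bc D_j\theta,\quad\alpha_{2j}=\lambda D_j\theta-\bc\cdot D_j\ba,\quad w_{2j}=(D_j\bc)^\perp .
\end{equation}
By \eqref{eq:svd}, this gives $|\nabla\ba|+|\nabla\theta|\le CH$, and then
\begin{equation}\label{eq:approx}
\lambda D_j\ba=w_{1j}+O(\kappa|D^2u|),\qquad\lambda D_j\theta=\alpha_{2j}+O(\kappa|D^2u|).
\end{equation}
Equation \eqref{eq:gradmu} splits into
\begin{equation}\label{eq:split}
\lambda D_1\mu=-\mu(\alpha_{11}+\alpha_{22})-f\cdot\ba,\qquad\bc D_2\mu=-\mu(w_{11}+w_{22})-f^\perp .
\end{equation}
Set $K:=t\cR=\kappa\mu|D^2u|^2+|f||D^2u|$. We have $D_jQ=\lambda\alpha_{1j}+\bc\cdot w_{2j}$, so $(D_jt)^2\le\alpha_{1j}^2+C\kappa|D^2u|^2$. Hence \eqref{eq:ell} gives
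\begin{equation}\label{eq:mono}
D_j\mu\,D_jQ=t\mu'(D_jt)^2\ge-(1-\nu)\mu\alpha_{1j}^2-CK,\qquad j=1,2 .
\end{equation}

\emph{Step 2. Proof of \eqref{eq:J1}.} Since $D_j\ba\perp\ba$,
\[
\lambda\curl(\mu\bc\cdot\nabla\ba)=(\mu w_{21}+\bc D_1\mu)\cdot\lambda D_2\ba-(\mu w_{22}+\bc D_2\mu)\cdot\lambda D_1\ba .
\]
By \eqref{eq:split}, $|\bc D_1\mu|\le C\kappa(\mu|D^2u|+|f|)$ and $\mu w_{22}+\bc D_2\mu=-\mu w_{11}-f^\perp$. Using \eqref{eq:approx}, we obtain
\begin{equation}\label{eq:J1id}
\lambda\curl(\mu\bc\cdot\nabla\ba)=\mu\big(|w_{11}|^2+|w_{12}|^2\big)+O(K)=\lambda\rho|\nabla\ba|^2+O(K).
\end{equation}
Dividing by $\lambda$ gives \eqref{eq:J1}.

\emph{Step 3. Proof of \eqref{eq:J2}.} By \eqref{eq:frame} and \eqref{eq:split},
\[
D_1\rho=-\mu\alpha_{22}-f\cdot\ba,\qquad D_2\rho=\mu\alpha_{12}+\lambda D_2\mu .
\]
Therefore
\[
\lambda\nabla\theta\times\nabla\rho=\lambda D_1\theta\,D_2\rho-\lambda D_2\theta\,D_1\rho=\mu(\alpha_{12}^2+\alpha_{22}^2)+\lambda^2D_1\theta\,D_2\mu+O(K).
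\]
The derivative $D_2\mu$ is not controlled by itself. To handle it we use the exact identities $\lambda D_1\theta=\alpha_{12}+\bc\cdot D_1\ba$ and $\lambda\alpha_{12}=D_2Q-\bc\cdot w_{22}$. With \eqref{eq:split}, \eqref{eq:approx} and \eqref{eq:mono}, they give
\begin{align*}
\lambda^2D_1\theta\,D_2\mu&=D_2\mu\,D_2Q-(\bc D_2\mu)\cdot(w_{22}-\lambda D_1\ba)\\
&\ge-(1-\nu)\mu\alpha_{12}^2+\mu(w_{11}+w_{22})\cdot(w_{22}-w_{11})-CK .
\end{align*}
Consequently
\begin{equation}\label{eq:J2id}
\lambda\nabla\theta\times\nabla\rho\ge\mu\big(\nu\alpha_{12}^2+\alpha_{22}^2+|w_{22}|^2-|w_{11}|^2\big)-CK .
\end{equation}
It remains to estimate $\alpha_{11}$. By \eqref{eq:split},
\[
D_1\mu\,D_1Q=\lambda D_1\mu\Big(\alpha_{11}+\frac{\bc\cdot w_{21}}\lambda\Big)=-\mu\alpha_{11}(\alpha_{11}+\alpha_{22})+O(K).
\]
Comparing with \eqref{eq:mono}, we get $\nu\mu\alpha_{11}^2\le\mu|\alpha_{11}\alpha_{22}|+CK$, and so $\mu\alpha_{11}^2\le C\mu\alpha_{22}^2+CK$. Since $|D^2u|^2=\sum_{i,j}(\alpha_{ij}^2+|w_{ij}|^2)$, this estimate and \eqref{eq:J2id} give
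\[
c\mu|D^2u|^2\le\lambda\nabla\theta\times\nabla\rho+C\mu\big(|w_{11}|^2+|w_{12}|^2\big)+CK .
\]
We use the second equality in \eqref{eq:J1id} and divide by $\lambda$ to obtain \eqref{eq:J2}.
\end{proof}

\begin{lemma}\label{lem:deg}
Let $s\ge0$, $0<h\le1$ and $0<\kappa\le\nu h/10$. If $\Gamma(Du)\le\kappa$ in $O_s$, then
\[
W(s+5h)\le Ch^{-1}X^{1/2}W(s)^{1/2}+CX,\qquad\text{where }X:=\frac\kappa hW(s)+h^{-2}U(s)^{3/2}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1. The energy of $\ba$.} By \eqref{eq:f} and H\"older's inequality, $\int_{O_{s+h}}\cR\dx\le CX$. We multiply \eqref{eq:J1} by $v:=\min\{1,(\Theta(Du)-s-h)_+/h\}$, which has compact support in $O_s$, and integrate by parts. Since $|\nabla v|\le2H/h$ and $|\mu\bc\cdot\nabla\ba|\le C\kappa gH$, we obtain
\begin{equation}\label{eq:asmall}
\int_{O_{s+2h}}\rho|\nabla\ba|^2\dx\le CX .
\end{equation}

\emph{Step 2. A cut-off depending only on $P$ and $\rho$.} In $O_s$ let $\tilde t:=g^{-1}(\rho)$ and $\tilde\Theta:=\Theta(\tilde tP)$. Since $\rho=g(t)\lambda/t$, \eqref{eq:log} and \eqref{eq:svd} give $|\log(\tilde t/t)|\le2\kappa/\nu$. Then, by \eqref{eq:lip},
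\[
|\tilde\Theta-\Theta(Du)|\le4\kappa/\nu\le h .
\]
Choose a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,s+3h]$, $\psi=1$ on $[s+4h,\infty)$ and $\psi'\le2/h$. Define
\[
\chi:=\begin{cases}\psi(|P-A|-\delta)\,\psi(\log\tilde t-\tau)&\text{for type \eqref{typeI}},\\[2pt] \psi\big(2\delta-|\log\tilde t-\tau|\big)&\text{for type \eqref{typeII}}.\end{cases}
\]
Then $\chi=1$ in $O_{s+5h}$ and $\chi=0$ in $O_s\setminus O_{s+2h}$. Multiplying \eqref{eq:J2} by $\chi$ and using \eqref{eq:asmall}, we find
\begin{equation}\label{eq:W5}
cW(s+5h)\le\int_{O_s}\chi\,\nabla\theta\times\nabla\rho\dx+CX .
\end{equation}

\emph{Step 3. Type \eqref{typeI}.} Write $\Psi:=\psi(|P-A|-\delta)$ and
\[
\Phi(\rho):=\int_0^\rho\psi\big(\log g^{-1}(\rho')-\tau\big)\,\mathrm d\rho' .
\]
We have $0\le\Phi\le\rho$ and $\chi=\Psi\Phi'$. Both $\Psi\Phi$ and $\Phi\nabla\Psi$ vanish where $\tilde\Theta\le s+3h$, and hence in $O_s\setminus O_{s+2h}$. Integrating $\curl(\Psi\Phi\nabla\theta)$ over $O_s$ gives
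\[
\int_{O_s}\chi\,\nabla\theta\times\nabla\rho\dx=\int_{O_{s+2h}}\Phi\,\nabla\Psi\times\nabla\theta\dx .
\]
Since $\partial_iP=\partial_i\ba\otimes\bb+\partial_i\theta\,\ba\otimes\bb^\perp$, the gradient $\nabla\Psi$ is a multiple of $\nabla\theta$ plus a vector of length at most $2|\nabla\ba|/h$. The multiple of $\nabla\theta$ drops out of the cross product. By \eqref{eq:asmall} and $\rho\le g$, the last integral is thus at most
\[
\frac Ch\int_{O_{s+2h}}\rho|\nabla\ba|H\dx\le\frac ChX^{1/2}W(s)^{1/2}.
\]

\emph{Step 4. Type \eqref{typeII}.} By admissibility and \eqref{eq:svd}, $|P-A|<1/2$ in $O_s$. So any two values $P=\ba\otimes\bb$ and $P_0=\ba_0\otimes\bb_0$ taken in $O_s$ satisfy $(\ba\cdot\ba_0)(\bb\cdot\bb_0)>1/2$. Fixing $\bb_0$ and choosing the sign of $\bb$ so that $\bb\cdot\bb_0>0$, we obtain a smooth single-valued angle $\theta$ on $O_s$. Now $\chi$ is a Lipschitz function of $\rho$ alone. Hence
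\[
\chi\,\nabla\theta\times\nabla\rho=\curl(\theta\chi\nabla\rho),
\]
and the field $\theta\chi\nabla\rho$ has compact support in $O_s$. The integral in \eqref{eq:W5} therefore vanishes.
\end{proof}

\subsection{Iteration}

The two regimes combine into a maximum principle.

\begin{proposition}\label{prop:max}
There is $\varepsilon_0=\varepsilon_0(N,m,\nu,\Lambda,\delta)>0$ such that, if $\int_{B\cap\{t>1\}}H^2\dx\le\varepsilon_0$, then $\Theta(Du)\le\delta$ in $B$ for every admissible $\Theta$.
\end{proposition}
\begin{proof}
We claim that, for all $s\ge0$ and $0<h\le1$,
\begin{equation}\label{eq:decay}
W(s+6h)\le Ch^{-3/2}U(s)^{1/16}W(s).
\end{equation}
We may assume $U(s)>0$. Set $\kappa:=(2U(s)/c_1)^{1/8}$. If $\kappa>\nu h/10$, then $h^{-3/2}U(s)^{1/16}\ge c$, and \eqref{eq:decay} follows from the monotonicity of $W$.

If $\kappa\le\nu h/10$, Lemma~\ref{lem:nondeg} gives $\Gamma(Du)<\kappa$ in $O_{s+h}$. We may then apply Lemma~\ref{lem:deg} at the level $s+h$. As $U(s)^{3/2}\le C\kappa^4W(s)$ and $\kappa\le h$, we have $X\le C(\kappa/h)W(s)$. Hence $W(s+6h)\le Ch^{-3/2}\kappa^{1/2}W(s)$, which is \eqref{eq:decay}.

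Let $Y_j:=W(\delta-2^{-j-1}\delta)$. We use \eqref{eq:decay} first with $U(0)\le\varepsilon_0$ and $W(0)\le C$, and then with $U\le W$. This gives
\[
Y_0\le C\delta^{-3/2}\varepsilon_0^{1/16},\qquad Y_{j+1}\le C\delta^{-3/2}2^{3j/2}Y_j^{17/16}.
\]
If $\varepsilon_0$ is small, then $Y_j\to0$ by Lemma~\ref{lem:iter}. Thus $U(\delta)=0$, and $O_\delta$ is empty.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first remove the normalization \eqref{eq:norm} and derive a uniform modulus of continuity.

\begin{proposition}\label{prop:modulus}
Let $\mu\in C^\infty([0,\infty))$ be positive, constant near $0$, and satisfy \eqref{eq:ell}. Assume that $\mu\ge\omega$ for a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$, and let $u\in C^\infty(B_2;\R^N)$ satisfy \eqref{eq:system}. For every $\varepsilon>0$ there is $r=r(\varepsilon,N,m,\nu,\Lambda,\omega)>0$ such that
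\begin{equation}\label{eq:modulus}
|Du(x)-Du(y)|\le\varepsilon\big(1+|Du(y)|\big)\qquad\text{for all }x_0\in B_1\text{ and }x,y\in B_r(x_0).
\end{equation}
\end{proposition}
\begin{proof}
Let $\delta:=\min\{\varepsilon/41,1/8\}$. We replace $u$, $\mu(\cdot)$ and $f$ by
\[
\frac u\delta,\qquad\frac{\mu(\delta\,\cdot)}{\omega(\delta/2)},\qquad\frac f{\delta\,\omega(\delta/2)} .
\]
Then \eqref{eq:ell}, \eqref{eq:system} and \eqref{eq:norm} hold, with a new $\Lambda$ depending on $\delta$ and $\omega$. It suffices to show that the rescaled gradient satisfies
\begin{equation}\label{eq:goal}
|\xi(x)-\xi(y)|\le41+16\delta|\xi(y)|\qquad\text{for }x,y\in B_r(x_0).
\end{equation}
By Lemma~\ref{lem:cacc}, we can fix $r\le1/8$ such that
\[
\int_{B_{2r}(x_0)\cap\{t>1\}}H^2\dx\le\min\Big\{\varepsilon_0,\frac{\delta^2}{4\pi}\Big\}.
\]
By Fubini's theorem and H\"older's inequality, there is $R\in(r,2r)$ such that $B=B_R(x_0)$ satisfies
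\[
\int_{\partial B\cap\{t>1\}}H\,\mathrm d\mathcal H^1\le\delta .
\]
In particular, $(\log t)_+$ oscillates by at most $\delta$ on $\partial B$.

\emph{Case 1: $\log t\le1$ at some point of $\partial B$.} Then $\log t\le2$ on $\partial B$. The function of type \eqref{typeI} with $\tau=2$ and any $A$ with $|A|=3$ is admissible. Since $|\hat\xi-A|-\delta>\delta$, Proposition~\ref{prop:max} gives $\log t\le2+\delta\le3$ in $B$. This implies \eqref{eq:goal}, as $2e^3<41$.

\emph{Case 2: $\log t>1$ on $\partial B$.} Let $A$ and $\tau_0$ be the values of $\hat\xi$ and $\log t$ at one point of $\partial B$. Then $|\hat\xi-A|\le\delta$ and $|\log t-\tau_0|\le\delta$ on $\partial B$. We apply Proposition~\ref{prop:max} to the function of type \eqref{typeI} with this $A$ and $\tau=0$. It yields
\begin{equation}\label{eq:direction}
|\hat\xi-A|\le2\delta\qquad\text{in }B\cap\{\log t>\delta\}.
\end{equation}
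Next consider the two functions of type \eqref{typeII} with $\tau=\tau_0\pm3\delta\ge2\delta$. They are nonpositive on $\partial B$. In the corresponding sets $O_0$ we have $\log t>\tau_0-5\delta>\delta$, so both are admissible by \eqref{eq:direction}. Proposition~\ref{prop:max} shows that $\log t$ omits the values $\tau_0\pm3\delta$ in $B$. Since $\overline B$ is connected, $|\log t-\tau_0|<3\delta$ in $B$, and \eqref{eq:direction} holds in all of $B$. Therefore
\[
|\xi(x)-\xi(y)|\le\big(e^{6\delta}-1+4\delta\big)|\xi(y)|\le16\delta|\xi(y)|\qquad\text{for }x,y\in B,
\]
and \eqref{eq:goal} follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. Approximating problems.} Take $\mu_k,g_k,G_k$ from Lemma~\ref{lem:approx}, and $f_k\in C_0^\infty(\Omega;\R^N)$ with $f_k\to f$ in $L^m$. Let $u_k$ minimize
\[
I_k(v):=\int_\Omega\big(G_k(|Dv|)-f_k\cdot v\big)\dx\qquad\text{in }u_0+W^{1,2}_0(\Omega;\R^N).
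\]
The integrand $\xi\mapsto G_k(|\xi|)$ is smooth, and its Hessian is bounded and uniformly positive definite. By Morrey's theorem on two-dimensional systems, $u_k\in C^\infty(\Omega;\R^N)$. Indeed, difference quotients and Gehring's lemma give $u_k\in W^{2,q}_{\rm loc}$ for some $q>2$, after which Schauder theory applies; see \cite[Chapters~V and~VI]{Giaquinta}. Moreover,
\begin{equation}\label{eq:EL}
-\dv\big(\mu_k(|Du_k|)Du_k\big)=f_k\quad\text{in }\Omega .
\end{equation}

\emph{Step 2. Convergence.} Since $\mu_k\ge\omega(1)$ on $[1,\infty)$, the functionals $I_k$ are uniformly coercive. By Lemma~\ref{lem:approx}$(b)$ and \eqref{D}, $I_k(u_0)$ is bounded. So a subsequence of $(u_k)$ converges weakly in $W^{1,2}$ to some $u\in u_0+W^{1,2}_0(\Omega;\R^N)$. For every $j$ and every competitor $v$, Lemma~\ref{lem:approx} and convexity give
\[
\int_\Omega\big(\underline G_j(|Du|)-f\cdot u\big)\dx\le\liminf_{k\to\infty}I_k(u_k)\le\liminf_{k\to\infty}I_k(v)\le I(v).
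\]
Letting $j\to\infty$, we see that $u$ minimizes $I$. It is the only minimizer, because \eqref{G1} makes $\xi\mapsto G(|\xi|)$ strictly convex where it is finite.

\emph{Step 3. The bound on the stress.} The convexity of $G_k$ gives $g_k(t)s\le g_k(t)t+G_k(s)$ for $s,t\ge0$. We test \eqref{eq:EL} with $u_k-u_0$ and use this inequality with $t=|Du_k|$ and $s=\gamma|Du_0|$. We obtain
\[
\Big(1-\frac1\gamma\Big)\int_\Omega\mu_k(|Du_k|)|Du_k|^2\dx\le\frac1\gamma\int_\Omega G_k(\gamma|Du_0|)\dx+\int_\Omega f_k\cdot(u_k-u_0)\dx .
\]
The right-hand side is bounded independently of $k$, by \eqref{D} and Step 2.

\emph{Step 4. Conclusion.} Let $B_{2R}(\bar x)\Subset\Omega$. By Step 3, the maps $x\mapsto u_k(\bar x+Rx)/R$ satisfy the assumptions of Proposition~\ref{prop:modulus} with $\nu$, $\Lambda$ and $\omega$ independent of $k$. Taking $\varepsilon=1$ in \eqref{eq:modulus} and averaging in $y$, we see that $(Du_k)$ is uniformly bounded in $B_R(\bar x)$. Then \eqref{eq:modulus} shows that $(Du_k)$ is equicontinuous there. By the Arzel\`a--Ascoli theorem, $Du$ is continuous in $B_R(\bar x)$.
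\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
Let $u$ be a locally Lipschitz local minimizer, let $B\Subset\Omega$ be a disc, and fix $M>\|Du\|_{L^\infty(B)}$. Redefine $g$ to be $+\infty$ on $(2M,\infty)$. This does not decrease $G$ and does not change the energy of $u$. So $u$ still minimizes the functional in $B$ among maps with its own boundary values. The new $g$ satisfies \eqref{G1} and \eqref{G2}, and \eqref{D} holds in $B$ with $u_0=u$ and $\gamma=2$. Theorem~\ref{thm:main} gives $u\in C^1(B;\R^N)$.
\end{proof}

\end{document}
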